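\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate,hyperref}
\usepackage[all]{xy}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Oo}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GSO}{\mathrm{GSO}}
\newcommand{\GSpin}{\mathrm{GSpin}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Short proofs of three branching laws of Lu}
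\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We give simpler proofs of H.~Lu's theorems on restriction to an inner form of $\GSpin_4$, on Galois periods of theta lifts, and on tempered representations of $\SO_m$ distinguished by $\SO_{m-1}$. No Langlands parameters are used, and only the second proof involves the theta correspondence.
\end{abstract}
\subsection*{Key words} multiplicity one, Galois periods, theta lifts, Jacquet modules
\subsection*{MSC(2020)} 11F27$\cdot$11F70$\cdot$22E50
\tableofcontents

\section{Introduction}
Throughout, $F$ is a nonarchimedean local field of characteristic zero. Representations are smooth and complex, and tempered representations are understood to be irreducible. A branching law for a group $G$ and a closed subgroup $H$ describes the spaces $\Hom_H(\pi,\tau)$, for irreducible representations $\pi$ of $G$ and $\tau$ of $H$. One says that $\pi$ is $H$-distinguished when $\Hom_H(\pi,\C)\neq0$. Lu \cite{Lu} obtained three such laws from the local theta correspondence. Two are the theorems of his introduction, and the third is in his last section. We prove all three at full strength.

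We write $D$ for the quaternion division algebra over $F$, with reduced norm $N_D$. We fix a quadratic extension $E=F[\delta]$ with $\delta^2\in F$ and a nontrivial additive character $\psi$ of $F$, and put $\psi_0(x)=\psi(\tr_{E/F}(\delta x))$ for $x\in E$.

The three proofs are independent of each other:
\begin{itemize}
\item the first rests on the fact that three linear forms on $D$ have a common nonzero zero (see \S\ref{sec:GSpin});
\item the second is one chain of injections, valid for symplectic and orthogonal groups alike (see \S\ref{sec:SpO});
\item the third applies Casselman's criterion to two Jacquet modules (see \S\ref{sec:SO}).
\end{itemize}

Put $\GSpin_4^{1,1}(F)=\{(g_1,g_2)\in D^\times\times D^\times:N_D(g_1)=N_D(g_2)\}$.
\begin{thm}[{\cite[Theorem 1.1]{Lu}}]\label{thm:GSpin}
For all irreducible representations $\pi$ of $D^\times\times D^\times$ and $\tau$ of $\GSpin_4^{1,1}(F)$,
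\[\dim\Hom_{\GSpin_4^{1,1}(F)}(\pi,\tau)\leq1.\]
\end{thm}
There are two proofs in \cite{Lu}. The first splits into cases according to the $L$-packets of Asgari--Choiy \cite{AC}, and invokes multiplicity one from $\GSO$ to $\SO$ \cite{AP}. The second, due to Prasad, treats the essential case by means of the known restriction from $D^\times$ to $\SL_1(D)$. The proof below has no cases and needs no classification of the representations of $D^\times$. It is Gelfand's trick, with the simultaneous conjugation of two quaternions that Prasad \cite{P90} used for the diagonal subgroup in his work on trilinear forms. What we add is the observation that this argument settles Theorem \ref{thm:GSpin}, since the diagonal lies in $\GSpin_4^{1,1}(F)$.

For a representation $\tau$ of $\Sp_{2n}(E)$, let $\theta^{r,r}_{\psi_0}(\tau)$ be its small theta lift to the split group $\Oo_{r,r}(E)$.
\begin{thm}[{\cite[Theorem 1.2]{Lu}}]\label{thm:SpO}
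Let $\tau$ be a tempered representation of $\Sp_{2n}(E)$, and put $\Sigma=\theta^{n,n}_{\psi_0}(\tau)$.
\begin{enumerate}[(i)]
\item If $\Sigma=0$, then
\[\dim\Hom_{\Sp_{2n}(F)}(\tau,\C)=\dim\Hom_{\Oo_{n+1,n+1}(F)}(\theta^{n+1,n+1}_{\psi_0}(\tau),\C).\]
\item If $\Sigma\neq0$ and the theta lift of $\Sigma$ to $\Sp_{2n-2}(E)$ is zero, then
\[\dim\Hom_{\Sp_{2n}(F)}(\tau,\C)=\sum_V\dim\Hom_{\Oo(V)}(\Sigma,\C),\]
the sum being over the classes of $2n$-dimensional quadratic spaces $V$ over $F$ with $V\otimes_FE$ split.
\end{enumerate}
In particular, $\tau$ is $\Sp_{2n}(F)$-distinguished exactly when the lift is nonzero and distinguished by $\Oo_{n+1,n+1}(F)$ in case (i), or by some $\Oo(V)$ in case (ii).
\end{thm}
Zhang \cite{Z} had earlier shown that theta lifts of regular supercuspidal representations preserve distinction when $E/F$ is unramified. We keep Lu's framework: the see-saw, the degenerate principal series at $s=\pm\frac12$, and its filtration by orbits, which is modelled on \cite{KR05}. The simplification is in three places.
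\begin{itemize}
\item Parts (i) and (ii) become a single statement, Theorem \ref{thm:uniform}, with a single proof.
\item Lu extends linear forms from the open orbits by analytic continuation of distributions \cite{O,GSS}. Here they extend because the central characters that kill $\Hom$ on the boundary also kill $\Ext^1$. This is a standard device; see \cite{CZ} for its use in the theta correspondence.
\item Lu excludes one borderline orbit through the local Langlands correspondence and the description of theta lifts by Atobe--Gan \cite{AG}. Here it is excluded by counting the summands of an induced representation (Lemma \ref{lem:exponent}).
\end{itemize}

Finally, write $\SO_{p,q}$ for the special orthogonal group of any quadratic space over $F$ of dimension $p+q$ and Witt index $q$.
\begin{thm}[{\cite[Theorem 5.1]{Lu}}]\label{thm:SO}
Let $V$ be a quadratic space over $F$ with $\dim V\geq5$, and let $V'$ be a nondegenerate hyperplane. If some tempered representation of $\SO(V)$ is $\SO(V')$-distinguished, then $\SO(V')$ has rank at most $1$, and the pair is a column of the table
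\[\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|c|c|}\hline
\SO(V)&\SO_{4,1}&\SO_{4,1}&\SO_{3,2}&\SO_{5,1}&\SO_{4,2}&\SO_{5,2}\\ \hline
\SO(V')&\SO_{4,0}&\SO_{3,1}&\SO_{3,1}&\SO_{4,1}&\SO_{4,1}&\SO_{5,1}\\ \hline
\end{array}\]
\end{thm}
The bound on the rank was conjectured by Dijols and Prasad \cite{DP}. Lu deduces it from \cite{AG} by a case analysis, which also describes the representations that occur; we do not reprove that description. Our proof uses the mirabolic exact sequence of Bernstein--Zelevinsky, in the way that \cite[\S\S3--4]{DP} uses it for cuspidal representations of unitary groups.

Section \ref{sec:theta} states the known results on the theta correspondence that we quote. They are needed only in \S\ref{sec:SpO}, and none of them concerns distinction. Theorems \ref{thm:GSpin}, \ref{thm:SpO} and \ref{thm:SO} are proved in \S\ref{sec:GSpin}, \S\ref{sec:SpO} and \S\ref{sec:SO} respectively.

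\section{The local theta correspondence}\label{sec:theta}
In this section the base field $\FF$ is either $F$, with the character $\psi$, or $E$, with the character $\psi_0$. Let $U$ be a split symplectic or quadratic space of dimension $2n$ over $\FF$, with isometry group $G(U)$.

\subsection{First occurrence}
Let $U'_k$ be the split space of the type opposite to $U$, of dimension $2k+2$ if $U$ is symplectic and $2k$ if $U$ is quadratic. Let $\omega^+_{U,k}$ be the Weil representation of $G(U)\times G(U'_k)$. Define $\omega^-_{U,k}$ as follows.
\begin{itemize}
\item If $U$ is symplectic, it is the Weil representation for $U$ and the nonsplit quadratic space of dimension $2k+2$ and trivial discriminant.
\item If $U$ is quadratic, it is the twist of $\omega^+_{U,k}$ by the character $\det$ of $G(U)$.
\end{itemize}
When the second space does not exist, the representation is taken to be zero.

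Let $\pi$ be an irreducible representation of $G(U)$. The maximal $\pi$-isotypic quotient of $\omega^+_{U,k}$ is $\pi\boxtimes\Theta_k(\pi)$. By Howe duality \cite{GT}, the maximal semisimple quotient $\theta_k(\pi)$ of $\Theta_k(\pi)$ is irreducible whenever $\Theta_k(\pi)\neq0$. There are integers $k^\pm(\pi)$ such that $\pi$ is a quotient of $\omega^\pm_{U,k}$ exactly when $k\geq k^\pm(\pi)$.
\begin{thm}[Conservation relation \cite{SZ}]\label{thm:cons}
One has $k^+(\pi)+k^-(\pi)=2n$.
\end{thm}

\subsection{Jacquet modules}
The stabilizer $P_X$ of a nonzero isotropic subspace $X\subset U$ has Levi quotient $M_X=\GL(X)\times G(X^\perp/X)$. Let $r_X$ be the normalized Jacquet functor. An \emph{exponent of $\pi$ along $X$} is a character by which the centre $\FF^\times$ of $\GL(X)$ acts on a composition factor of $r_X(\pi)$. Casselman's criterion \cite[III.2.2]{W} says that $\pi$ is tempered if and only if, for every $X$, every exponent has absolute value $|\cdot|^a$ with $a\geq0$.

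When $X$ is a line, we write $r=r_X$, $U_0=X^\perp/X$, and $\one\rtimes\pi_0$ for the normalized induction of $\one\boxtimes\pi_0$ from $P_X$.
\begin{thm}[Kudla {\cite[Theorem 2.8]{K}}]\label{thm:kudla}
There is an exact sequence
\[0\longrightarrow J\longrightarrow r(\omega^\pm_{U,k})\longrightarrow|\cdot|^{k+1-n}\boxtimes\omega^\pm_{U_0,k}\longrightarrow0,\]
where $J$ is parabolically induced from $C_c^\infty(\FF^\times)\otimes\omega^\pm_{U_0,k-1}$ along the second member of the dual pair. In particular, as a $G(U_0)$-module, $J$ is a direct sum of copies of $\omega^\pm_{U_0,k-1}$.
\end{thm}
\begin{thm}[{\cite[Appendix C]{GI}; see also \cite[Proposition 5.5]{AG}}]\label{thm:temp}
If $\pi$ is tempered, then $\Theta_n(\pi)=\theta_n(\pi)$, and $\theta_{n-1}(\pi)$ is zero or tempered.
\end{thm}

\subsection{Degenerate principal series}
Let $\bU$ be a split symplectic or quadratic space of dimension $4n$ over $F$. Let $I(s)$ be the representation of $G(\bU)$ obtained by normalized induction of $|\det|_F^s$ from the stabilizer of a Lagrangian. Let $R_k^\pm$ be the space of coinvariants of $\omega^\pm_{\bU,k}$ under the second member of the dual pair.
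\begin{thm}[{\cite{KR92,Y}; see \cite[Proposition 7.2]{GI}}]\label{thm:dps}
There are submodules $K\subset R\subset I(\frac12)$ such that $K$ is a quotient of $I(-\frac12)$ and
\[R\cong R_n^+,\qquad I(\tfrac12)/R\cong R^-_{n-1},\qquad R/K\cong R^+_{n-1}.\]
\end{thm}

\section{The restriction to $\GSpin_4^{1,1}$}\label{sec:GSpin}
Put $G=D^\times\times D^\times$ and $H=\GSpin_4^{1,1}(F)$. Quaternion conjugation in both factors is an anti-automorphism $g\mapsto\bar g$ of $G$.
\begin{proof}[Proof of Theorem \ref{thm:GSpin}]
Let $g=(g_1,g_2)\in G$. As $\dim_FD=4$, there is a nonzero $j\in D$ such that $j$, $jg_1$ and $jg_2$ have reduced trace zero. Then $-jg_i=\overline{jg_i}=-\bar g_ij$, that is, $\bar g_i=jg_ij^{-1}$ for both $i$. Since $(j,j)\in H$,
\begin{equation}\label{eq:conj}
\text{every $g\in G$ is conjugate to $\bar g$ by an element of $H$.}
\end{equation}

Because $G$ is compact modulo its centre, $\pi$ is finite-dimensional and the group $\Gamma=\pi(G)$ is finite modulo scalars. So $\pi|_H$ is semisimple, and $H$ acts on $\Gamma$ by conjugation through a finite group. The algebra $\C[\Gamma]^H$ is spanned by the sums over the $H$-orbits. By \eqref{eq:conj}, the anti-automorphism preserves $\ker\pi$, descends to $\Gamma$, and fixes each of these sums. An algebra fixed pointwise by an anti-automorphism is commutative, so $\C[\Gamma]^H$ is commutative.

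By Burnside's theorem, $\C[\Gamma]$ maps onto $\End(\pi)$. By averaging, $\C[\Gamma]^H$ maps onto $\End_H(\pi)$. Hence $\End_H(\pi)$ is commutative, and $\pi|_H$ is multiplicity-free.
\end{proof}
\begin{rem}
The number of constituents of $\pi=\pi_1\boxtimes\pi_2$ is now $\dim\End_H(\pi)$. Decompose this space under $G/H\cong F^\times$. By Schur's lemma it has one line for each character $\chi$ of $F^\times$ such that twisting by $\chi\circ N_D$ fixes both $\pi_1$ and $\pi_2$. So there are four constituents when $\pi_1$ and $\pi_2$ share three nontrivial self-twists. This is Lu's correction to \cite[Remark 5.11]{AC}.
\end{rem}

\section{Galois periods for $\Sp_{2n}$ and $\Oo(V)$}\label{sec:SpO}
Let $(U,\langle\,,\rangle)$ be a split symplectic or quadratic space of dimension $2n$ over $E$, and put $G=G(U)$. An \emph{$F$-form} of $U$ is an $F$-subspace $L$ with $U=L\oplus\delta L$ and $\langle L,L\rangle\subset F$. Two $F$-forms are $G$-conjugate exactly when they are isometric. For an irreducible representation $\pi$ of $G$, put
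\[m(\pi)=\sum_L\dim\Hom_{G(L)}(\pi,\C),\]
where $L$ runs over the classes of $F$-forms. Let $U'$ be the split $F$-form of $U'_n$. Both parts of Theorem \ref{thm:SpO} are cases of the following statement.
\begin{thm}\label{thm:uniform}
If $\pi$ is a tempered representation of $G$ with $\theta_{n-1}(\pi)=0$, then
\[m(\pi)=\dim\Hom_{G(U')}(\theta_n(\pi),\C).\]
\end{thm}

\subsection{The see-saw}
Let $\bU$ be the $F$-space $U$ with the form $\tr_{E/F}(\delta\langle\,,\rangle)$. It is split of dimension $4n$, so Theorem \ref{thm:dps} applies to it. For an even-dimensional $F$-space $Z$ of the opposite type there is a see-saw
\[\xymatrix{G(\bU)\ar@{-}[d]\ar@{-}[rd]&G(Z\otimes_FE)\ar@{-}[d]\ar@{-}[ld]\\ G&G(Z).}\]
The Weil representation of $G(\bU)\times G(Z)$ for $\psi$ and that of $G\times G(Z\otimes_FE)$ for $\psi_0$ agree on $G\times G(Z)$. No twist occurs, because symplectic groups are perfect and the orthogonal groups act linearly in a common Schr\"odinger model. Taking $Z=U'$ gives
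\begin{equation}\label{eq:seesaw}
\Hom_G(R_n^+,\pi)=\Hom_{G\times G(U')}(\omega^+_{U,n},\pi\boxtimes\C)=\Hom_{G(U')}(\Theta_n(\pi),\C).
\end{equation}
In the same way,
\begin{equation}\label{eq:small}
\text{as $G$-modules, $R^+_{n-1}$ and $R^-_{n-1}$ are both quotients of $\omega^+_{U,n-1}$.}
\end{equation}
For the minus sign we use two facts. In the symplectic case, a quadratic space of even dimension and trivial discriminant splits over $E$, because $D$ does. In the orthogonal case, the character $\det$ of $G(\bU)$ is trivial on $G$, because $N_{E/F}(\pm1)=1$.

\subsection{Two lemmas}
\begin{lem}\label{lem:orbits}
Let $\pi$ be a tempered representation of $G$. Then $\Hom_G(I(\frac12),\pi)$ has dimension $m(\pi)$. So does $\Hom_G(I(-\frac12),\pi)$, provided that $\one$ is not an exponent of $\pi$ along a line.
\end{lem}
\begin{proof}
The Lagrangians of $\bU$ are the $2n$-dimensional $F$-subspaces $L$ with $\langle L,L\rangle\subset F$. Given $L$, put $X=L\cap\delta L$ and $t=\dim_EX$. The set $\langle X,L\rangle$ lies in $F$ and is stable under $\delta$, so it is zero. Thus $X$ is isotropic. Comparing dimensions gives $L+\delta L=X^\perp$, so $L/X$ is an $F$-form of $X^\perp/X$. By Witt's theorem, the $G$-orbit of $L$ is determined by $t$ and the isometry class of $L/X$. In particular there are finitely many orbits. The stabilizer of $L$ is the inverse image in $P_X$ of $\GL(X)\times G(L/X)$.

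The Lagrangians with $t=0$ are the $F$-forms of $U$, and they form an open set. The sections of $I(s)$ supported there make up the submodule $I_0=\bigoplus_LC_c^\infty(G(L)\backslash G)$. By Frobenius reciprocity,
\[\Hom_G(I_0,\pi)=\bigoplus_L\Hom_{G(L)}(\pi^\vee,\C).\]
This has dimension $m(\pi)$, since $\pi^\vee$ is the complex conjugate of $\pi$. It therefore suffices to show that $\Ext^i_G(I(s)/I_0,\pi)=0$ for $i=0,1$.

Put $\eta=1$ in the symplectic case and $\eta=-1$ in the orthogonal case. On the stabilizer of $L$, the unnormalized character defining $I(s)$ is $|\det_X|_E^{s+(2n+\eta)/2}$. The modulus character of $P_X$ is $|\det_X|_E^{2n-t+\eta}$. Hence $I(s)/I_0$ has a finite filtration whose pieces, one for each orbit with $t\geq1$, are the normalized inductions
\[\Ind_{P_X}^G\sigma,\qquad\sigma=|\det|_E^{s+t/2}\boxtimes C_c^\infty\big(G(L/X)\backslash G(X^\perp/X)\big).\]
Duality and Frobenius reciprocity for $\Ext$ (see \cite[\S2]{P18}) give
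\[\Ext^i_G(\Ind_{P_X}^G\sigma,\pi)=\Ext^i_G(\pi^\vee,\Ind_{P_X}^G\sigma^\vee)=\Ext^i_{M_X}(r_X(\pi^\vee),\sigma^\vee).\]
The centre of $\GL(X)$ acts on $\sigma^\vee$ by $|\cdot|_E^{-t(s+t/2)}$. So these groups vanish for all $i$ unless this character is an exponent of $\pi^\vee$ along $X$. Casselman's criterion rules that out when $s+t/2>0$. The only remaining case is $s=-\frac12$, $t=1$, where the character is $\one$. The hypothesis rules it out, since the exponents of $\pi^\vee$ are the complex conjugates of those of $\pi$.
\end{proof}

\begin{lem}\label{lem:exponent}
If $\pi$ is a tempered representation of $G$ with $k^+(\pi)=n$, then $\one$ is not an exponent of $\pi$ along a line.
\end{lem}
\begin{proof}
We use induction on $n$, the case $n=0$ being empty. Suppose that $\one$ is such an exponent. Then $r(\pi)$ has an irreducible quotient $\one\boxtimes\pi_0$, and so $\pi\subset\one\rtimes\pi_0$. By Casselman's criterion and the transitivity of Jacquet functors, $\pi_0$ is tempered. Hence $\one\rtimes\pi_0$ is unitary and semisimple. We show that it has at most two irreducible summands, and also at least three.

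By conservation, $k^\pm(\pi)=n$. So $r(\omega^\pm_{U,n})$ maps onto $\one\boxtimes\pi_0$ for both signs. In Theorem \ref{thm:kudla} with $k=n$, the group $E^\times$ acts nontrivially on the quotient, so these maps are nonzero on $J$. Thus $k^\pm(\pi_0)\leq n-1$, and conservation forces $k^\pm(\pi_0)=n-1$.

Let $\chi_i\boxtimes\sigma_i$ be the composition factors of $r(\pi_0)$. By the induction hypothesis, $\chi_i\neq\one$ for all $i$. The geometric lemma \cite[2.12]{BZ77} gives
\[r(\one\rtimes\pi_0)=2(\one\boxtimes\pi_0)+\sum_i\chi_i\boxtimes(\one\rtimes\sigma_i)\]
in the Grothendieck group, so $\one\boxtimes\pi_0$ occurs exactly twice. By Frobenius reciprocity it occurs in the Jacquet module of every irreducible summand of $\one\rtimes\pi_0$. So there are at most two summands.

Now take $k=n-1$ in Theorem \ref{thm:kudla}. For both signs we get surjections
\[r(\omega^\pm_{U,n-1})\longrightarrow\one\boxtimes\omega^\pm_{U_0,n-1}\longrightarrow\one\boxtimes\pi_0,\]
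and hence nonzero maps $\omega^\pm_{U,n-1}\to\one\rtimes\pi_0$. So there are irreducible summands $\pi^\pm$ with $k^\pm(\pi^\pm)<n$. By conservation,
\[k^+(\pi^+)<k^+(\pi)<k^+(\pi^-).\]
Thus $\pi^+$, $\pi$ and $\pi^-$ are three distinct summands, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:SpO}}
\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Since $\theta_{n-1}(\pi)=0$, \eqref{eq:small} gives $\Hom_G(R^\pm_{n-1},\pi)=0$. So Theorem \ref{thm:dps} yields injections
\[\Hom_G(I(\tfrac12),\pi)\hookrightarrow\Hom_G(R,\pi)\hookrightarrow\Hom_G(K,\pi)\hookrightarrow\Hom_G(I(-\tfrac12),\pi).\]
The first space has dimension $m(\pi)$ by Lemma \ref{lem:orbits}. The second is $\Hom_{G(U')}(\theta_n(\pi),\C)$ by \eqref{eq:seesaw} and Theorem \ref{thm:temp}. If $\theta_n(\pi)=0$, both are therefore zero. Otherwise $k^+(\pi)=n$, and the last space has dimension $m(\pi)$ by Lemmas \ref{lem:exponent} and \ref{lem:orbits}. Then all four spaces have that dimension.
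\end{proof}
\begin{proof}[Proof of Theorem \ref{thm:SpO}]
For (i), take $U$ symplectic and $\pi=\tau$ in Theorem \ref{thm:uniform}. There is only one class of $F$-forms, and $G(U')=\Oo_{n+1,n+1}(F)$.

For (ii), take $U$ quadratic and $\pi=\Sigma$, which is tempered by Theorem \ref{thm:temp}. Then $\theta_{n-1}(\Sigma)=0$ by hypothesis, $\theta_n(\Sigma)=\tau$ by Howe duality, and $G(U')=\Sp_{2n}(F)$.
\end{proof}

\section{The $\SO(V')$-distinguished representations of $\SO(V)$}\label{sec:SO}
In this section induction and Jacquet modules are unnormalized. Write $V=V'\perp Fv$ and $m=\dim V$.
\begin{proof}[Proof of Theorem \ref{thm:SO}]
Let $\lambda$ be a nonzero $\SO(V')$-invariant linear form on a tempered representation $\Sigma$ of $\SO(V)$. Suppose that $V'$ contains an isotropic plane $Y=Fy_1\oplus Fy_2$. Choose a dual isotropic plane $Fy_1^*\oplus Fy_2^*$ in $V'$. This embeds $\GL(Y)$ in $\SO(V')$.

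Let $N$ be the unipotent radical of the stabilizer of $Y$ in $\SO(V)$. The map $u\mapsto uv-v$ is a $\GL(Y)$-equivariant homomorphism of $N$ onto $Y$, with kernel $N'=N\cap\SO(V')$. So $\lambda$ factors through $\Sigma_{N'}$, which is a representation of the mirabolic group $\GL(Y)\ltimes Y$. Let $\xi$ be the character $ay_1+by_2\mapsto\psi(b)$ of $Y$, viewed also as a character of $N$. Its stabilizer in $\GL(Y)$ is
\[M=\{g_{t,x}:t\in F^\times,\ x\in F\},\qquad g_{t,x}y_1=ty_1,\quad g_{t,x}y_2=y_2+xy_1.\]
Since $\GL(Y)$ is transitive on the nontrivial characters of $Y$, there is an exact sequence of $\GL(Y)$-modules \cite[3.2]{BZ77}
\[0\longrightarrow\ind_M^{\GL(Y)}\Sigma_{N,\xi}\longrightarrow\Sigma_{N'}\longrightarrow\Sigma_N\longrightarrow0.\]

By Casselman's criterion, a scalar $z\in\GL(Y)$ with $|z|<1$ has only eigenvalues of absolute value at most $|z|^{m-3}<1$ on $\Sigma_N$. So $\lambda$ does not factor through $\Sigma_N$, and it is nonzero on the submodule. The modulus character of $M$ is $g_{t,x}\mapsto|t|$. Frobenius reciprocity therefore gives a nonzero linear form $\mu$ on $\Sigma$ that transforms by $\xi$ under $N$ and by $|t|$ under $g_{t,x}$.

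Let $N_1$ be the unipotent radical of the stabilizer of $Fy_1$. It consists of the elements $u(w)$, $w\in y_1^\perp/Fy_1$, which act on $y_1^\perp=Y^\perp\oplus Fy_2^*$ by $e\mapsto e+\langle e,w\rangle y_1$. If $w\in Y^\perp$, then $u(w)\in N$ and $u(w)v-v\in Fy_1$, so $\xi(u(w))=1$. If $w=xy_2^*$, then $u(w)=g_{1,x}$. Hence $\mu$ factors through $\Sigma_{N_1}$, and $|t|$ is an eigenvalue of $g_{t,0}$ on that module. Casselman's criterion now gives $|t|\leq|t|^{(m-2)/2}$ for $|t|<1$. This is false, since $m\geq5$.

So $V'$ has Witt index at most $1$. Anisotropic spaces over $F$ have dimension at most $4$, so $\SO(V')$ is $\SO_{4,0}$, $\SO_{3,1}$, $\SO_{4,1}$ or $\SO_{5,1}$. The Witt index of $V$ exceeds that of $V'$ by at most $1$, and the same bound on anisotropic spaces excludes $\SO_{5,0}$ and $\SO_{6,1}$. This leaves the six columns of the table.
\end{proof}

\begin{thebibliography}{GSS18}

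\bibitem[AC17]{AC}
M.~Asgari and K.~Choiy, \emph{The local Langlands conjecture for $p$-adic $\GSpin_4$, $\GSpin_6$, and their inner forms}, Forum Math. \textbf{29} (2017), 1261--1290.

\bibitem[AG17]{AG}
H.~Atobe and W.~T. Gan, \emph{Local theta correspondence of tempered representations and Langlands parameters}, Invent. Math. \textbf{210} (2017), 341--415.

\bibitem[AP19]{AP}
J.~D. Adler and D.~Prasad, \emph{Multiplicity upon restriction to the derived subgroup}, Pacific J. Math. \textbf{301} (2019), 1--14.

\bibitem[BZ77]{BZ77}
I.~N. Bernstein and A.~V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups. I}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 441--472.

\bibitem[CZ23]{CZ}
R.~Chen and J.~Zou, \emph{Big theta equals small theta generically}, arXiv:2309.06343.

\bibitem[DP19]{DP}
S.~Dijols and D.~Prasad, \emph{Symplectic models for unitary groups}, Trans. Amer. Math. Soc. \textbf{372} (2019); arXiv:1611.01621.

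\bibitem[GI14]{GI}
W.~T. Gan and A.~Ichino, \emph{Formal degrees and local theta correspondence}, Invent. Math. \textbf{195} (2014), 509--672.

\bibitem[GSS18]{GSS}
D.~Gourevitch, S.~Sahi, and E.~Sayag, \emph{Analytic continuation of equivariant distributions}, Int. Math. Res. Not. (2018), rnx326.

\bibitem[GT16]{GT}
W.~T. Gan and S.~Takeda, \emph{A proof of the Howe duality conjecture}, J. Amer. Math. Soc. \textbf{29} (2016), 473--493.

\bibitem[KR92]{KR92}
S.~Kudla and S.~Rallis, \emph{Ramified degenerate principal series representations for $\Sp(n)$}, Israel J. Math. \textbf{78} (1992), 209--256.

\bibitem[KR05]{KR05}
S.~Kudla and S.~Rallis, \emph{On first occurrence in the local theta correspondence}, Automorphic representations, $L$-functions and applications: progress and prospects, de Gruyter, Berlin, 2005, pp.~273--308.

\bibitem[Kud86]{K}
S.~Kudla, \emph{On the local theta-correspondence}, Invent. Math. \textbf{83} (1986), 229--255.

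\bibitem[Lu19]{Lu}
H.~Lu, \emph{Some applications of theta correspondence to branching laws}, arXiv:1904.03216.

\bibitem[\'Ola87]{O}
G.~\'Olafsson, \emph{Fourier and Poisson transformation associated to a semisimple symmetric space}, Invent. Math. \textbf{90} (1987), 605--629.

\bibitem[Pra90]{P90}
D.~Prasad, \emph{Trilinear forms for representations of $\GL(2)$ and local $\epsilon$-factors}, Compositio Math. \textbf{75} (1990), 1--46.

\bibitem[Pra18]{P18}
D.~Prasad, \emph{Ext-analogues of branching laws}, Proceedings of the International Congress of Mathematicians (Rio de Janeiro, 2018), vol.~II, World Scientific, 2018.

\bibitem[SZ15]{SZ}
B.~Sun and C.-B. Zhu, \emph{Conservation relations for local theta correspondence}, J. Amer. Math. Soc. \textbf{28} (2015), 939--983.

\bibitem[Wal03]{W}
J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu \textbf{2} (2003), 235--333.

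\bibitem[Yam11]{Y}
S.~Yamana, \emph{Degenerate principal series representations for quaternionic unitary groups}, Israel J. Math. \textbf{185} (2011), 77--124.

\bibitem[Zha18]{Z}
C.~Zhang, \emph{Theta lifts and distinction for regular supercuspidal representations}, arXiv:1804.09878.

\end{thebibliography}
\end{document}
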